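\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CD}{\mathbb{CD}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\LG}{\Lambda G^{\C}_{\tau}}
\newcommand{\Lg}{\Lambda\g^{\C}_{\tau}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the loop group description of Hamiltonian stationary
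Lagrangian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'elein and Romon showed that Hamiltonian stationary Lagrangian surfaces in
four-dimensional Hermitian symmetric spaces form an integrable system and have
Weierstrass type representations. We give a short proof of these results from
textbook facts. The integrable system is obtained by differentiating one first
order identity. The global holomorphic potential is obtained by averaging the
meromorphic data at two base points with a scalar holomorphic weight. No
$\bar\partial$-problem has to be solved, and no Oka--Grauert theorem is used.
\end{abstract}

\section*{Introduction}

A Lagrangian surface in a K\"ahler manifold is called Hamiltonian stationary if
its area does not change, to first order, under compactly supported Hamiltonian
deformations. The Euler--Lagrange equation, found by Y.-G.~Oh \cite{O}, says
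that the mean curvature form is coclosed.

After treating $\C^2$ in \cite{HR1}, F.~H\'elein and P.~Romon proved in
\cite{HR} that, in each of the five K\"ahler--Einstein symmetric spaces of
complex dimension two, this equation is equivalent to the flatness of a family
of connections
\[
\alpha_\lambda=\lambda^{-2}\alpha_2'+\lambda^{-1}\alpha_{-1}'+\alpha_0
+\lambda\alpha_1''+\lambda^2\alpha_2'' ,
\]
and that its solutions are described by holomorphic or meromorphic potentials.
For the first statement they construct an automorphism $\tau$ of order four in
each space separately, identify $\alpha_2$ by comparison with a parallel frame,
and quote the Euler--Lagrange equation. F.~Burstall and I.~Khemar \cite{BK}
later gave a uniform proof through vertically harmonic twistor lifts. It uses a
structure theorem from \cite{K}, an analysis of the second fundamental form, and
Oh's equation.

For the potentials, \cite{HR} refers to J.~Dorfmeister, F.~Pedit and H.~Wu
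\cite{DPW}. There one solves a $\bar\partial$-problem locally in a loop group,
glues the solutions by a Grauert type theorem, and then finds the meromorphic
potential with the help of a determinant bundle over an infinite dimensional
Grassmannian. The operator theoretic treatment of A.~Aleman, R.~Pacheco and
J.~C.~Wood \cite[Theorem 3.3 and the remark following it]{APW} also rests on a
$\bar\partial$-problem and on Grauert's theorem.

In this paper we prove all of these results of \cite{HR} (Proposition 2.1,
Lemma 3.4, Theorems 3.5 and 3.7 there) without such tools. In a suitable frame,
a conformal Lagrangian map satisfies $f_y=-If_x$, where $I$ is a constant complex
structure anticommuting with the ambient one. One differentiation gives the mean
curvature, and with it the Euler--Lagrange equation and the integrable system.

The larger saving is in the Weierstrass representation, where we reverse the
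usual order. The extended lift $F$ may be normalized at any base point $w$, and
near $w$ it has a Birkhoff factor which is automatically holomorphic. Comparing
base points shows that this factor is meromorphic on the whole domain. Because
$F$ is real, its singular set $S_w$ obeys a reciprocity law: $z\in S_w$ if and
only if $w\in S_z$. Hence there are two base points with disjoint singular sets.
An affine combination of the two logarithmic derivatives has no poles, and
integrating it yields the holomorphic potential. Besides elementary Fredholm
theory, this needs only the analytic Fredholm theorem and interpolation by scalar
holomorphic functions. The loop group factorizations are proved along the way.

Several ingredients are borrowed. The quaternionic form of the Lagrangian
condition comes from \cite{HR1} (see also \cite{H}), and the interpretation of
$\alpha_2$ as the covariant derivative of a second complex structure is that of
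\cite{BK}. The expansions in powers of $\lambda$ are the usual ones of
\cite{DPW,HR}. The link between factorization and Toeplitz operators is
classical, and so is the factorization of positive loops \cite{CG}. Changes of
base point were studied by Dorfmeister \cite{D} for another purpose. We have not
found the two base point argument in the literature.

Finally, two assertions of \cite{HR} need a small correction. The poles of the
meromorphic potential form a discrete set which can be infinite, as the example
in section~\ref{example} shows. And the normalization of the positive factor in
\cite[Lemma 3.4]{HR} is reached only after a change of gauge.

\section{Lagrangian lifts and mean curvature}

\subsection{The automorphism of order four}

Throughout, $L$ is a simply connected domain in $\C$, with coordinate $z=x+iy$
and a marked point $z_0$. The target $M=G/H$ is one of
\[
\C^2,\quad \CP^2,\quad \CD^2,\quad \CP^1\times\CP^1,\quad \CD^1\times\CD^1 ,
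\]
with a symmetric K\"ahler--Einstein metric\footnote{So the two factors of a
product have the same curvature. $\CD^k$ denotes complex hyperbolic space.} and
complex structure $J$. As in \cite{HR}, the group $G$ is respectively
$U(2)\ltimes\C^2$, $SU(3)$, $SU(2,1)$, $SU(2)^2$, $SU(1,1)^2$. Let $o$ be the
origin of $M$ and $\g=\h\oplus\m$ the symmetric splitting, with $\m=T_oM$.

We use the following standard facts (see \cite[Chapters 7 and 8]{Be}). The
algebra $\h$ acts faithfully on $\m$, so we regard it as a subalgebra of
$\mathfrak u(\m)$. It contains an element $Y$ acting as $J$. The Killing form
$\kappa$ of $\g$ restricts on $\m$ to $-2\,\mathrm{Ric}$, hence to
$c\langle\cdot,\cdot\rangle$ for a constant $c$, which is zero for $\C^2$.

Fix an orthogonal complex structure $I$ on $\m$ with $IJ=-JI$. Then $\m$ is a
copy of the quaternions on which $J$ and $I$ act by left multiplication, while
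$SU(\m)$ is the group of right multiplications by unit quaternions. In
particular $SU(\m)$ commutes with $I$, and $u,Ju,Iu,JIu$ is an orthonormal basis
for every unit vector $u$. We have $\h=\R Y\oplus\g_0$, where
$\g_0=\h\cap\su(\m)$.

\begin{lemma}\label{tau}
The linear map $\tau$ equal to $I$ on $\m$, to $1$ on $\g_0$ and to $-1$ on
$\R Y$ is an automorphism of $\g$.
\end{lemma}
\pf On $\h$ the map $\tau$ is conjugation by $I$, so it respects the brackets
$[\h,\h]$ and $[\h,\m]$. It therefore preserves the negative definite form
$\kappa(\xi,\eta)=\tr_\h(\ad\xi\ad\eta)+\tr_\m(\xi\eta)$ on $\h$. For $u,v\in\m$
and $\xi\in\h$, invariance of $\kappa$ gives
$\kappa([u,v],\xi)=c\langle\xi u,v\rangle$. Hence
\[
\kappa([Iu,Iv],\tau\xi)=c\langle I\xi u,Iv\rangle=\kappa([u,v],\xi)
=\kappa(\tau[u,v],\tau\xi),
\]
and $[Iu,Iv]=\tau[u,v]$. \bbox

The automorphisms written down in \cite{HR} are of this form. We denote by
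$\g^\C_k$ the $i^k$-eigenspace of $\tau$, so that $\g_2^\C=\C Y$ and
$\m^\C=\g^\C_{-1}\oplus\g^\C_1$. A $\g$-valued 1-form splits as
\[
\alpha=\alpha_2+\alpha_0+\alpha_{-1}+\alpha_1,\qquad \alpha_2=\theta Y ,
\]
where $\theta=\theta_1dx+\theta_2dy$ is a real 1-form. A prime and a double prime
indicate the parts of type $(1,0)$ and $(0,1)$. The form $\alpha$ is
\emph{partially primitive} if $\alpha''_{-1}=0$, or equivalently $\alpha'_1=0$.

\subsection{Lagrangian lifts}

Let $F:L\to G$ be a lift of a map $f=F\cdot o$, and $\alpha=F^{-1}dF$. The lift
identifies $f^*TM$ with $L\times\m$, and we always compute in this
trivialization. In it $df$ is the $\m$-part of $\alpha$, and the Levi-Civita
connection is
\begin{equation}\label{nabla}
\nabla=d+\alpha_0+\theta J .
\end{equation}
Fix a unit vector $\epsilon\in\m$. The next definition is that of \cite{HR}, with
reference frame $(\epsilon,-I\epsilon)$.

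\begin{definition}
A lift of a weakly conformal Lagrangian map $f$ is \emph{Lagrangian} if, wherever
$df\ne0$, the orthonormal pair $(f_x,f_y)/|f_x|$ lies in the $SU(\m)$-orbit of
$(\epsilon,-I\epsilon)$.
\end{definition}

\begin{proposition}\label{lifts}
The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is weakly conformal and Lagrangian, and $F$ is a Lagrangian lift;
\item[(b)] $f_y=-If_x$;
\item[(c)] $\alpha$ is partially primitive.
\end{enumerate}
Every conformal Lagrangian immersion of $L$ has a Lagrangian lift.
\end{proposition}
\pf The orbit in the definition consists of all pairs $(u,-Iu)$ with $|u|=1$, and
$Iu$ is orthogonal to $u$ and $Ju$. So (a) is equivalent to (b). Condition (c)
reads $I(f_x+if_y)=i(f_x+if_y)$, which is again (b).

Let $f$ be a conformal Lagrangian immersion and $F$ any lift, which exists
because $L$ is contractible. The vector $f_y$ has the length of $f_x$ and is
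orthogonal to $f_x$ and $Jf_x$. Thus $f_y=-e^{\beta J}If_x$ for a smooth real
function $\beta$. Passing to the lift $F\exp(\beta Y/2)$ multiplies $f_x$ and
$f_y$ by $e^{-\beta J/2}$, and then (b) holds. \bbox

Under these conditions $f$ is either constant or an immersion outside a discrete
set.\footnote{For $a=\alpha_{-1}(\partial_z)$, the $\g^\C_{-1}$-component of the
Maurer--Cartan equation has the form $\partial_{\bar z}a=Ca$, with $C$ a smooth
field of real linear maps. By the similarity principle \cite[\S2.3]{MS}, a
nonzero solution of such an equation has isolated zeros.} In the second case the
words ``minimal'' and ``Hamiltonian stationary'' refer to the dense open set where
$df\neq0$.

\subsection{The first variation}

A \emph{Hamiltonian variation} of a Lagrangian immersion is a compactly supported
vector field $V$ along $f$ with $\langle V,J\,df\rangle=dh$ for some compactly
supported function $h$. Every $h$ occurs, with $V=J\,df(\mathrm{grad}\,h)$.

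\begin{proposition}\label{variation}
Let $F$ be a Lagrangian lift of a nonconstant map $f$. Then $f$ is minimal if and
only if $\theta=0$, and Hamiltonian stationary if and only if $d\star\theta=0$.
\end{proposition}
\pf Since $I$ commutes with $\alpha_0$ and anticommutes with $J$, formula
(\ref{nabla}) gives $\nabla I=2\theta JI$. Differentiating $f_x=If_y$ and
$f_y=-If_x$ we find
\[
\nabla_xf_x=2\theta_1Jf_x+I\nabla_xf_y,\qquad
\nabla_yf_y=2\theta_2Jf_y-I\nabla_yf_x .
\]
As $\nabla$ has no torsion, the sum is
\[
\nabla_xf_x+\nabla_yf_y=2J(\theta_1f_x+\theta_2f_y).
\]
The left side is a positive multiple of the mean curvature vector, which proves
the first claim. Along a Hamiltonian variation the derivative of the area is
\[
-\int\langle V,\nabla_xf_x+\nabla_yf_y\rangle\,dx\,dy
=-2\int(\theta_1h_x+\theta_2h_y)\,dx\,dy=2\int h\;d\star\theta ,
\]
which proves the second. \bbox

\section{The integrable system}

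\subsection{The zero curvature equation}

The \emph{extended form} of a partially primitive 1-form $\alpha$ is the family
$\alpha_\lambda$, $\lambda\in\C^*$, displayed in the introduction.

\begin{theorem}\label{main}
A $\g$-valued 1-form $\alpha$ on $L$ is the Maurer--Cartan form of a Lagrangian
lift of a weakly conformal Lagrangian map $f$ if and only if it is flat and
partially primitive. If this holds and $f$ is not constant, then $f$ is
Hamiltonian stationary if and only if
\[
d\alpha_\lambda+\tfrac12[\alpha_\lambda\wedge\alpha_\lambda]=0
\]
for all $\lambda\in\C^*$ (or all $\lambda\in S^1$), and $f$ is minimal if and only
if $\alpha_2=0$.
\end{theorem}
\pf Flat forms on $L$ are exactly the forms $F^{-1}dF$, so the first assertion is
Proposition~\ref{lifts}.

The form $\alpha_\lambda'$ involves only $\lambda^{-2},\lambda^{-1},1$, and
$\alpha_\lambda''$ only $1,\lambda,\lambda^2$. So the curvature of
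$\alpha_\lambda$ is $\sum_{|k|\le2}\lambda^k\Omega_k$, with $\Omega_k$ taking
values in $\g_k^\C$. It vanishes at $\lambda=1$, whence
$\Omega_0=\Omega_{\pm1}=0$ and $\Omega_{-2}+\Omega_2=0$. Since $[\g_0,Y]=0$, we
have $\Omega_{-2}=d\theta'\,Y$ and $\Omega_2=d\theta''\,Y$. Thus $d\theta=0$, and
from $\theta'=\frac12(\theta+i\star\theta)$ we get
\[
d\alpha_\lambda+\tfrac12[\alpha_\lambda\wedge\alpha_\lambda]
=\tfrac i2(\lambda^{-2}-\lambda^2)\,(d\star\theta)\,Y .
\]
Proposition~\ref{variation} concludes the proof. \bbox

If $f$ is Hamiltonian stationary, its \emph{extended lift} is the solution of
$dF_\lambda=F_\lambda\alpha_\lambda$ with $F_\lambda(z_0)=1$. For $\nu\in S^1$ the
form $\alpha_\nu$ is real and partially primitive, with extended form
$\alpha_{\nu\lambda}$. Hence:

\begin{corollary}\label{family}
All the maps $F_\lambda\cdot o$, $\lambda\in S^1$, are weakly conformal,
Lagrangian and Hamiltonian stationary.
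\end{corollary}

\subsection{Twisted loops}

We realize the complexification $G^\C$ inside some $SL(n,\C)$ as the stabilizer of
finitely many tensors. It carries the automorphism $\tau$, which is polynomial in
the matrix entries, and a conjugation $g\mapsto\tilde g$, which commutes with
$\tau$ and has fixed group $G$.
\begin{itemize}
\item If $M\neq\C^2$, then $G^\C$ is $SL(3,\C)$ or the block diagonal group
$SL(2,\C)^2$, which is defined by the projection onto one block and two area
forms. These groups are simply connected, so $\tau$ integrates. When $M$ is
compact, $\tilde g^{-1}=g^*$.
\item If $M=\C^2$, then $G^\C$ consists of the $5\times5$ matrices
$\left(\begin{smallmatrix}A&v\\0&1\end{smallmatrix}\right)$ with $A\in O(4,\C)$
commuting with $J$. It is the stabilizer of the last coordinate and of the two
contravariant tensors on $\R^4$ dual to the metric and to the K\"ahler form. Here
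$\tau$ is conjugation by $\diag(I,1)$ and $\tilde g=\bar g$, so that
$\tilde A^{-1}=A^*$.
\end{itemize}

Fix $s>1/2$ and let $\A$ be the Banach algebra of $n\times n$ matrix functions of
class $H^s$ on $S^1$. Let $\A^+$ and $\A^-$ be the subalgebras of Fourier series in
the nonnegative and the nonpositive powers of $\lambda$. Their elements extend
holomorphically to the inside and the outside of $S^1$ respectively, and
$\A^+\cap\A^-$ consists of the constants. Put
\[
\LG=\{g\in\A:\ g_\lambda\in G^\C,\ \tau(g_\lambda)=g_{i\lambda}\},\qquad
\Lambda^\pm=\LG\cap\A^\pm ,
\]
and define $\Lambda G_\tau$ and $\Lg$ likewise, with values in $G$ and $\g^\C$. By
the maximum principle, the extension of a loop in $\Lambda^\pm$ takes values in
$G^\C$. By Cramer's rule, $\Lambda^\pm$ are groups. Pointwise conjugation
exchanges $\Lambda^+$ and $\Lambda^-$.

Since $\tau\alpha_\lambda=\alpha_{i\lambda}$, an extended lift is a smooth map
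$L\to\Lambda G_\tau$. From now on we denote it simply by $F$.

\section{Weierstrass representations}

We shall quote two classical theorems. A map with values in a Banach space is
called meromorphic if near each point $a$ it becomes holomorphic after
multiplication by a power of $z-a$. ``Discrete'' always means without accumulation
point in the domain.
\begin{itemize}
\item \emph{The analytic Fredholm theorem} \cite[\S XI.8]{GGK}. A holomorphic
family $T(z)$ of Fredholm operators, parametrized by a disc, is either nowhere
invertible or invertible outside a discrete set. In the second case $T(z)^{-1}$ is
meromorphic.
\item \emph{Interpolation} \cite[Theorem 15.13]{R}. There is a holomorphic
function on $L$ with any prescribed finite jets at the points of a discrete set.
\end{itemize}

\subsection{Factorization of loops}

Let $P:\A\to\A^+$ be the projection which discards the negative powers of
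$\lambda$. The Toeplitz operator of $g\in\A$ acts on $\A^+$ by $T_g\phi=P(g\phi)$.
The operator
\[
T_{gh}-T_gT_h:\ \phi\longmapsto P\big(g\,(1-P)(h\phi)\big)
\]
vanishes if $g\in\A^-$ or $h\in\A^+$. It has finite rank if $h$ is a trigonometric
polynomial, so by density it is always compact. Taking $h=g^{-1}$, and then
exchanging $g$ and $h$, we see that $T_g$ is Fredholm for every invertible $g$.

\begin{lemma}\label{birkhoff}
A loop $g\in\LG$ belongs to $\cell:=\Lambda^-\Lambda^+$ if and only if $T_g$ is
invertible. It then has a unique factorization $g=g^-g^+$ with
$g^\pm\in\Lambda^\pm$ and $g^-_\infty=1$, and
\begin{equation}\label{formula}
g^-=g\,T_g^{-1}(1).
\end{equation}
In particular $\cell$ is open in $\LG$ and $g^\pm$ depend analytically on $g$.
\end{lemma}
\pf If $g\in\cell$, we can write $g=g^-g^+$ with $g^-_\infty=1$. Then
$T_g=T_{g^-}T_{g^+}$ is invertible, and $T_g\big((g^+)^{-1}\big)=Pg^-=1$. This
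gives (\ref{formula}) and uniqueness.

Conversely, suppose $T_g$ invertible, and put $\phi=T_g^{-1}(1)$ and $\psi=g\phi$.
Then $\phi\in\A^+$, $\psi\in\A^-$ and $\psi_\infty=1$. The function
$\det\phi=\det\psi$ extends holomorphically to both sides of $S^1$, so it equals
$1$. Hence $\phi^{-1}\in\A^+$ and $\psi^{-1}\in\A^-$. If $t$ is one of the tensors
defining $G^\C$, then $\phi^{-1}\cdot t=\psi^{-1}\cdot t$, and for the same reason
both sides equal $t$. So $\phi$ and $\psi$ take values in $G^\C$. Lastly
$\lambda\mapsto\tau^{-1}(\phi_{i\lambda})$ is also a solution of $T_g\phi=1$, so it
equals $\phi$. Thus $g=\psi\phi^{-1}\in\cell$. \bbox

The next lemma is needed only to pass from potentials back to surfaces.

\begin{lemma}\label{iwasawa}
Let $g\in\LG$. Assume that $M$ is compact or flat, or that $g$ is close enough to
$1$. Then $g=EB$ with $E\in\Lambda G_\tau$ and $B\in\Lambda^+$ depending smoothly
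on $g$.
\end{lemma}
\pf We first check that $q=\tilde g^{-1}g$ lies in $\cell$. This is clear for $g$
near $1$. If $M$ is compact, then $q=g^*g$ is positive definite. So $T_q$ is
injective, because $\int\tr(\phi^*T_q\phi)=\int|g\phi|^2$. Its index is zero,
because the segment from $1$ to $q$ consists of invertible loops. Hence $T_q$ is
invertible. If $M=\C^2$, then $q$ is block triangular with diagonal blocks $A^*A$
and $1$. So is $T_q$, and its diagonal blocks are invertible by the same argument.

Write $q=q^-\gamma p$, where $p\in\Lambda^+$, $p_0=1$, and $\gamma=q^+_0$ is a
constant fixed by $\tau$. Since $q=\tilde q^{-1}$, uniqueness in
Lemma~\ref{birkhoff} gives $q^-=\tilde p^{-1}$. So $k=gp^{-1}$ satisfies
$\tilde k^{-1}k=\gamma$, and in particular $\tilde\gamma=\gamma^{-1}$.

It follows that $\gamma$ is either close to $1$ or positive definite. (For $\C^2$,
note that $\gamma$ has no translation part, as it commutes with $\diag(I,1)$.) By
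uniqueness of the small, respectively Hermitian, logarithm,
$X=\frac12\log\gamma\in\g^\C$ satisfies $\tau X=X$ and $\tilde X=-X$. Then
$E=ke^{-X}$ satisfies $\tilde E^{-1}E=1$, and we take $B=e^Xp$. \bbox

\subsection{The meromorphic potential at a base point}

Let $F$ be an extended lift. For $w\in L$ define the closed set
\[
S_w=\{z\in L:\ F(w)^{-1}F(z)\notin\cell\},
\]
which does not contain $w$. On its complement, Lemma~\ref{birkhoff} gives a smooth
factorization $F(w)^{-1}F=F_w^-F_w^+$. The case $w=z_0$ of the next theorem is the
meromorphic representation of \cite{HR}.

\begin{theorem}\label{mero}
For every $w\in L$ the set $S_w$ is discrete. The map $F_w^-$ is holomorphic on
$L\setminus S_w$ and meromorphic on $L$, and
\[
(F_w^-)^{-1}dF_w^-=(\lambda^{-2}\xi_{-2}+\lambda^{-1}\xi_{-1})\,dz ,
\]
where $\xi_k$ is a meromorphic function on $L$ with values in $\g_k^\C$.
\end{theorem}
\pf On $L\setminus S_w$ we have
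\[
(F_w^-)^{-1}dF_w^-=F_w^+\alpha_\lambda(F_w^+)^{-1}-dF_w^+(F_w^+)^{-1}.
\]
The left side contains only negative powers of $\lambda$. The right side contains
no power below $\lambda^{-2}$, and its $(0,1)$ part contains no negative power. So
$F_w^-$ is holomorphic on $L\setminus S_w$, and its Maurer--Cartan form has the
stated shape there.

Now let $a$ be any point of $L$ and $D$ a disc about $a$ which misses $S_a$. On $D$,
\[
F(w)^{-1}F=g\,F_a^+,\qquad\text{where }\ g=F(w)^{-1}F(a)F_a^- ,
\]
and $g$ is holomorphic by the first step applied to the base point $a$. A right
factor in $\Lambda^+$ affects neither membership of $\cell$ nor the negative
factor. Hence $S_w\cap D$ is the set where $T_g$ is not invertible, and elsewhere
in $D$ we have $F_w^-=g\,T_g^{-1}(1)$.

By the analytic Fredholm theorem, either $D\subset S_w$, or $S_w\cap D$ is discrete
and $F_w^-$ is meromorphic on $D$. The set of accumulation points of $S_w$ is
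therefore open as well as closed. It does not contain $w$, so it is empty, and the
second alternative always holds. Finally $(F_w^-)^{-1}$ is meromorphic by Cramer's
rule, hence so are the $\xi_k$. \bbox

\subsection{The holomorphic potential from two base points}

\begin{definition}
A \emph{holomorphic potential} is a holomorphic 1-form on $L$ with values in $\Lg$
which contains no power of $\lambda$ below $\lambda^{-2}$.
\end{definition}

\begin{theorem}\label{holo}
Every extended lift can be written $F=\Phi B$ on the whole of $L$, with
$\Phi:L\to\LG$ holomorphic and $B:L\to\Lambda^+$ smooth. The form
$\Phi^{-1}d\Phi$ is a holomorphic potential.
\end{theorem}
\pf The map $g\mapsto\tilde g^{-1}$ preserves $\cell=\Lambda^-\Lambda^+$. Since $F$
is real, it sends $F(w)^{-1}F(z)$ to $F(z)^{-1}F(w)$. Thus
\[
z\in S_w\iff w\in S_z .
\]
Take any $v\in L$, and then $w$ outside the countable set $\bigcup_{a\in S_v}S_a$.
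By this reciprocity, $S_v\cap S_w=\emptyset$.

Put $\Phi_w=F(w)F_w^-$ and $\eta_w=d\Phi_w\,\Phi_w^{-1}$. This is a meromorphic
1-form with values in $\Lg$ and poles in $S_w$. Differentiating $F=\Phi_wF_w^+$
gives $\alpha_\lambda-F^{-1}\eta_wF=(F_w^+)^{-1}dF_w^+$. So, off its poles,
$\eta=\eta_w$ satisfies the condition
\begin{equation}\label{affine}
\alpha_\lambda-F^{-1}\eta F\ \text{ takes values in }\A^+ ,
\end{equation}
and the same holds for $\eta_v$. This condition is affine in $\eta$.

By interpolation, choose a holomorphic function $u$ on $L$ such that $u$ vanishes
at each point of $S_v$ at least to the order of the pole of $\eta_v$, and $1-u$
vanishes at each point of $S_w$ at least to the order of the pole of $\eta_w$. Then
\[
\eta=u\,\eta_v+(1-u)\,\eta_w
\]
is holomorphic on $L$, and by continuity it satisfies (\ref{affine}) everywhere.

As $L$ is simply connected, the linear equation $d\Phi=\eta\,\Phi$, $\Phi(z_0)=1$,
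has a holomorphic solution $\Phi:L\to\LG$. The map $B=\Phi^{-1}F$ satisfies
\[
dB=B\,(\alpha_\lambda-F^{-1}\eta F),\qquad B(z_0)=1 .
\]
By (\ref{affine}) this is a linear equation in the algebra $\A^+$, so $B$ takes
values in $\Lambda^+$. Finally
$\Phi^{-1}d\Phi=B\alpha_\lambda B^{-1}-dB\,B^{-1}$ contains no power below
$\lambda^{-2}$. \bbox

The converse is proved as in \cite{HR}.

\begin{theorem}\label{converse}
Let $\mu$ be a holomorphic potential and $\Phi^0\in\LG$.
\begin{itemize}
\item There is a unique holomorphic map $\Phi:L\to\LG$ with $d\Phi=\Phi\mu$ and
$\Phi(z_0)=\Phi^0$.
\item A splitting $\Phi=FB$, with smooth maps $F$ into $\Lambda G_\tau$ and $B$ into
$\Lambda^+$, exists on all of $L$ if $M$ is compact or flat. In the other two cases
it exists near $z_0$ if $\Phi^0$ is close to $1$.
\item On any domain where such a splitting exists, each map $F_\lambda\cdot o$,
$\lambda\in S^1$, is either constant or a weakly conformal Hamiltonian stationary
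Lagrangian map with Lagrangian lift $F_\lambda$.
\end{itemize}
\end{theorem}
\pf The first point is a linear holomorphic differential equation, and the second
is Lemma~\ref{iwasawa}. For the third, write
\[
F^{-1}dF=B\mu B^{-1}-dB\,B^{-1}=\textstyle\sum_k\lambda^ka_k .
\]
Then $a_k=0$ for $k<-2$, and $a_{-2},a_{-1}$ are of type $(1,0)$. Reality gives
$a_k=\tilde a_{-k}$, and the twisting puts $a_k$ in $\g_k^\C$. So $F^{-1}dF$ is the
extended form of a partially primitive form. It is flat, and Theorem~\ref{main}
and Corollary~\ref{family} apply. \bbox

By Proposition~\ref{lifts} and Theorem~\ref{holo}, every conformal Hamiltonian
stationary Lagrangian immersion of $L$ arises in this way, up to an isometry of
$M$.

In \cite{HR} the value $B_0$ of $B$ at $\lambda=0$ is required to lie in the
solvable factor of an Iwasawa decomposition of $G_0^\C$, where $G_0=\exp\g_0$. In
the factorizations constructed above, $B_0$ takes values in $G_0^\C$. Decomposing
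it, we obtain this normalization in both theorems on replacing $F$ by $Fk$, for a
smooth map $k$ into $G_0$ independent of $\lambda$. This does not change the
surfaces. In Theorem~\ref{holo} such a change cannot be avoided in general, since
$B_0^{-1}\bar\partial B_0=\alpha_0''$.

\section{An example with infinitely many poles}\label{example}

Take $M=\CP^1\times\CP^1$ and $L=\C$. Here $I$ exchanges the two factors of $\m$,
so $\tau$ exchanges those of $G$, while $\tau^2$ acts on each factor as conjugation
by $\diag(1,-1)$. A twisted loop is therefore determined by its first component,
which may be any loop with even diagonal and odd off-diagonal entries.

With $r^2=|\cos z|^2+|\sin z|^2$, let $F:\C\to\Lambda G_\tau$ have first component
\[
\frac1r\begin{pmatrix}\cos z&-\lambda\,\overline{\sin z}\\
\lambda^{-1}\sin z&\overline{\cos z}\end{pmatrix}
=\begin{pmatrix}1&0\\ \lambda^{-1}\tan z&1\end{pmatrix}\cdot
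\frac1r\begin{pmatrix}\cos z&-\lambda\,\overline{\sin z}\\
0&r^2/\cos z\end{pmatrix}.
\]
The Maurer--Cartan form of this matrix has exactly one entry containing a negative
power of $\lambda$, namely $\lambda^{-1}r^{-2}dz$. By Theorem~\ref{main}, $F$ is the
extended lift, with $z_0=0$, of a minimal Lagrangian conformal immersion. The
displayed factorization shows that $F_0^-$ has a pole at every point of
$\frac\pi2+\pi\Z$. So the word ``finite'' in \cite[Theorem 3.7]{HR} must be read as
``finite on compact subsets'', which is what Theorem~\ref{mero} provides.

\end{document}
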